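\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf\large Equivalence of uniqueness and global stability for the diffusive Lotka--Volterra competition model in a nonhomogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{quote}
\noindent{\bf Abstract.} The diffusive Lotka--Volterra competition model is studied with any number of species and with all coefficients depending on location. A necessary and sufficient condition is obtained for the model to have a globally stable equilibrium for all dispersal coefficients and all nearby reaction terms. In dimension at least two, this happens exactly when none of these systems has two equilibria that resist invasion. No a priori estimate, monotone structure or Lyapunov functional is assumed. The proof turns any solution that fails to converge into a second equilibrium of a system with different dispersal. In addition, the best constant in the two-species criterion of Ni, Shi and Wang is determined, and Goh's stability theorem is extended to moderately heterogeneous resources, uniformly in the habitat and the diffusion rates.
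\end{quote}

\section{Introduction}

When resources and competitive abilities change from place to place, the outcome of competition depends on how the species move. A basic question is whether this outcome is nevertheless independent of the initial populations. The equilibria are not explicit, and with three or more competitors the system preserves no order, so the known answers are sufficient conditions.

We study this question for the model
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i=L_iu_i+u_ig_i(x,u),&x\in\Om,\ t>0,\ 1\le i\le k,\\
\partial_\nu u_i=0,&x\in\partial\Om,\ t>0,\\
u_i(x,0)=\varphi_i(x)\ge0,&x\in\oO,
\end{cases}
\end{equation}
where
\[
L_i=d_i(x)\dv(\sigma_i(x)\nabla\,\cdot\,),\qquad g(x,y)=m(x)-A(x)y,\qquad A=(a_{ij})_{k\times k}.
\]
Here $k\ge2$, $\Om\subset\R^N$ is a bounded domain with $C^{2+\alpha}$ boundary, $\varphi_i\in C(\oO)$, and
\begin{equation}\label{hyp}
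d_i,m_i,a_{ij}\in C^\alpha(\oO),\quad \sigma_i\in C^{1+\alpha}(\oO),\quad d_i,\sigma_i,a_{ij}>0\ \text{ on }\oO .
\end{equation}
The resources $m_i$ may change sign. An equilibrium is \emph{globally attracting} if every solution with all $\varphi_i\not\equiv0$ converges to it in $C^2(\oO)$.

For constant $m$ and $A$, the argument of Goh \cite{Goh} shows that a positive constant equilibrium is globally attracting if $QA+A^TQ$ is positive definite for some positive diagonal matrix $Q$. For two species with heterogeneous resources, He and Ni \cite{HN} classified the dynamics under weak competition. Variable competition coefficients were treated in \cite{GHN,FL}. These works use monotone dynamical systems. Less is known for $k\ge3$; for instance, the three-species case of the slow-dispersal conjecture of \cite{DHMP} was proved only recently \cite{QW}.

The closest work is that of Ni, Shi and Wang \cite{NSW}, who introduced a weighted Lyapunov functional. Their Theorem 1.1 concerns two species and assumes bounds on the equilibrium. Their Theorem 1.2 concerns $k$ species with constant $d_i$ and $a_{ij}$, under a matrix inequality involving the extreme values of the $m_i$. Both are stated for $\sigma_i\equiv1$ and, as noted there, hold for all $\sigma=(\sigma_1,\dots,\sigma_k)$. We find the best constant in the first theorem. Our main result replaces the hypotheses of the second by a necessary and sufficient condition.

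For two species, put
\[
\Lambda(\beta)=\frac{(1+\sqrt\beta)^2}{4\sqrt\beta},\qquad\beta\ge1 .
\]

\begin{theorem}\label{two}
Let $k=2$ and let $u^*$ be a positive equilibrium of \eqref{sys}. Let $\beta$ and $\tilde\beta$ be the ratios of maximum to minimum of $u_1^*d_2/(u_2^*d_1)$ and of $u_1^*/u_2^*$, respectively. Then $u^*$ is globally attracting under any one of the following conditions:
\begin{enumerate}[leftmargin=6em]
\item[$\mathbf{(A_1)}$] $\min_{\oO}(a_{11}a_{22})>\Lambda(\beta)\max_{\oO}a_{12}\max_{\oO}a_{21}$;
\item[$\mathbf{(A_2)}$] $a_{12}/a_{21}$ is constant and $a_{11}a_{22}>\Lambda(\beta)a_{12}a_{21}$ on $\oO$;
\item[$\mathbf{(A_3)},\mathbf{(A_4)}$] the same conditions with $a_{ij}/d_i$ and $\tilde\beta$ in place of $a_{ij}$ and $\beta$.
\end{enumerate}
For every $\Om$ and every value $\beta>1$ of the ratio, $\Lambda(\beta)$ cannot be lowered in any of the four conditions, even if $\sigma_i\equiv1$, the $d_i$ are constant and $m_i>0$.
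\end{theorem}

The constant in \cite{NSW} is $\sqrt\beta$. One has $\Lambda(\beta)<\sqrt\beta$ for $\beta>1$, and $\Lambda(\beta)\sim\sqrt\beta/4$ as $\beta\to\infty$.

To state the main result we need some notation. Let $\lambda_i(h)$ be the largest eigenvalue of $L_i+h$ with the Neumann condition. A nonnegative equilibrium $v$ is \emph{saturated} if $\lambda_i(g_i(\cdot,v))\le0$ for all $i$. This means that no absent species can invade (cf.\ \cite{HS}). Positive equilibria are saturated, and a saturated equilibrium always exists (Lemma \ref{exist}).

For an affine map $\ell:\R^k\to\R^k$ write $\|\ell\|=|\ell(0)|+|D\ell|$. An \emph{$\ep$-perturbation} of $g$ is a map $\tilde g(x,y)=\tilde m(x)-\tilde A(x)y$ satisfying \eqref{hyp} and $\|\tilde g(x,\cdot)-g(x,\cdot)\|<\ep$ on $\oO$.

An \emph{$\ep$-patch system} consists of a finite nonempty set $P$ of patches, locations $x_p\in\oO$ (repetitions allowed), weights $\mu_p>0$, conductances $c^i_{pq}=c^i_{qp}\ge0$, and affine maps $g^p$ with $\|g^p-g(x_p,\cdot)\|<\ep$. Put
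\[
\rho^i_p=\frac{\mu_p}{d_i(x_p)},\qquad \cL_iY(p)=\frac1{\rho_p^i}\sum_qc^i_{pq}\big(Y(q)-Y(p)\big).
\]
A map $U:P\to[0,\infty)^k$ is a \emph{saturated equilibrium} of this system if, with $\gamma(p)=g^p(U(p))$, each $\cL_i+\gamma_i$ annihilates $U_i$ and has no positive eigenvalue.

Given $\Om$, $d_i$ and $g$, consider three properties.
\begin{enumerate}[leftmargin=4em]
\item[$\mathbf{(G)}$] For some $\ep>0$, problem \eqref{sys} has a globally attracting equilibrium for every $\sigma$ and every $\ep$-perturbation of $g$.
\item[$\mathbf{(U)}$] For some $\ep>0$, problem \eqref{sys} has at most one saturated equilibrium for every $\sigma$ and every $\ep$-perturbation of $g$.
\item[$\mathbf{(P)}$] For some $\ep>0$, no $\ep$-patch system has two saturated equilibria $U,V$ with $U(p)\ne V(p)$ for every $p$.
\end{enumerate}

\begin{theorem}\label{main}
Let $k\ge2$ be arbitrary and assume \eqref{hyp}.
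\begin{enumerate}
\item[\rm(i)] If $N\ge2$, then $\mathbf{(G)}$, $\mathbf{(U)}$ and $\mathbf{(P)}$ are equivalent. If $N=1$, then $\mathbf{(P)}\Rightarrow\mathbf{(G)}\Rightarrow\mathbf{(U)}$.
\item[\rm(ii)] If $\mathbf{(P)}$ holds, then for every $\sigma$ problem \eqref{sys} has exactly one saturated equilibrium $v$. It is Lyapunov stable in $C(\oO)$, and $u(\cdot,t)\to v$ in $C^2(\oO)$ whenever $\varphi_i\not\equiv0$ for all $i$ with $v_i\not\equiv0$.
\end{enumerate}
\end{theorem}

Coexistence and exclusion are covered together. The surviving species may depend on $\sigma$, and an absent species may have invasion eigenvalue zero. Property $\mathbf{(P)}$ is algebraic and involves only the set of values of $(d,m,A)$. Hence $\mathbf{(U)}$ on one domain of dimension at least two gives $\mathbf{(G)}$ on every domain, for all coefficients with values in that set.

For $k\ge3$, uniqueness of the saturated equilibrium does not imply stability for a single system, as the ordinary differential equations of May and Leonard \cite{ML} show. Lou and Xin \cite{LX} found unique but unstable positive equilibria in one-dimensional predator--prey systems. Theorem \ref{main} says that, for competitors with $N\ge2$, any failure of convergence produces a failure of uniqueness for another $\sigma$ and an arbitrarily close reaction term. The perturbations cannot be omitted (Example \ref{ml}). The theorem does not characterize global stability for one fixed $\sigma$, and we do not know whether $\mathbf{(U)}$ implies $\mathbf{(G)}$ when $N=1$.

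Explicit conditions for $\mathbf{(P)}$, with all coefficients variable, are given in Corollary \ref{explicit}. They cover the systems of \cite[Theorem 1.2]{NSW}. For $\sigma_i\equiv1$, Theorem \ref{goh} treats every matrix satisfying Goh's condition.

The main idea is to regard the successive states of an almost closed orbit as different patches. By a rearrangement inequality, a backward difference in time is then exactly a symmetric exchange between these patches (Lemma \ref{freeze}). This exchange does not affect an equilibrium, so the equilibrium and the orbit become two equilibria of one patch system. That system is then reproduced in $\Om$ by coefficients $\sigma_i$ of high contrast. The use of such coefficients to create nonlocal exchanges is known from homogenization; see Camar-Eddine and Seppecher \cite{CS} for $N\ge3$.

Section 2 collects the tools. Theorem \ref{two} is proved in Section 3. Section 4 contains the proof of Theorem \ref{main} and the explicit criteria.

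\section{Preliminaries}

We use the following standard facts; see \cite{CC,Henry} and \cite[Theorem 2.1]{NSW}. Solutions of \eqref{sys} are global and bounded. For $t\ge1$, $u(t)$ is bounded in $C^{2+\alpha}(\oO)$ and $\partial_tu$ is bounded, uniformly for bounded initial data. Thus the $\omega$-limit set $\omega(u)$ is compact, connected and invariant, and uniform convergence implies convergence in $C^2(\oO)$. Each component of a solution is identically zero or is positive on $\oO$ for $t>0$. Each component of a bounded entire solution, and hence of a point of $\omega(u)$, is identically zero or everywhere positive.

\begin{lemma}\label{exist}
Problem \eqref{sys} has a saturated equilibrium $v$ with $v_i\le\max_{\oO}(m_i^+/a_{ii})$. This remains true if $a_{ij}\ge0$ is allowed for $i\ne j$.
\end{lemma}

\begin{proof}
For $h\in C(\oO)$, the Neumann problem $L_i\theta+\theta(h-a_{ii}\theta)=0$ has a unique positive solution if $\lambda_i(h)>0$ and none otherwise \cite[Chapter 3]{CC}. So it has exactly one nonnegative solution $\Theta_i(h)$ with $\lambda_i(h-a_{ii}\Theta_i(h))\le0$. This characterization and the $W^{2,p}$ estimates show that $\Theta_i$ is continuous and compact on $C(\oO)$. Apply Schauder's theorem to $v\mapsto\big(\Theta_i(m_i-\sum_{j\ne i}a_{ij}v_j)\big)_i$ on the set $0\le v_i\le\max(m_i^+/a_{ii})$.
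\end{proof}

The next lemma is the Lyapunov argument of \cite{NSW}. It is used only for Theorems \ref{two} and \ref{goh}.

\begin{lemma}\label{lyap}
A positive equilibrium $u^*$ is globally attracting if there are constants $\kappa_i>0$ such that $\sum_i\kappa_i(u_i^*/d_i)(x)\,w_i(A(x)w)_i>0$ for all $x\in\oO$ and $w\ne0$.
\end{lemma}

\begin{proof}
Let $w=u-u^*$ and $F=\sum_i\kappa_i\int_\Om(u_i^*/d_i)\big(w_i-u_i^*\ln(u_i/u_i^*)\big)\ge0$. Integration by parts gives
\[
F'=-\sum_i\kappa_i\int_\Om\Big(\sigma_iu_i^2\Big|\nabla\frac{u_i^*}{u_i}\Big|^2+\frac{u_i^*}{d_i}w_i(Aw)_i\Big)\le-c\int_\Om|w|^2
\]
with $c>0$. So $\int_\Om|w|^2$ is integrable and uniformly continuous on $[1,\infty)$, and it tends to zero.
\end{proof}

We turn to patch systems. A pair $\{p,q\}$ with $c^i_{pq}>0$ is a \emph{link} of species $i$. Define
\[
\cQ_i[\gamma](Y)=\sum_{\{p,q\}}c^i_{pq}\big(Y(p)-Y(q)\big)^2-\sum_p\rho^i_p\gamma(p)Y(p)^2 .
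\]
Then $U$ is a saturated equilibrium exactly when each form $\cQ_i[\gamma_i]$ is nonnegative and vanishes at $U_i$.

\begin{lemma}\label{super}
If $\phi>0$ and $\sum_qc^i_{pq}(\phi(q)-\phi(p))+\rho^i_p\gamma(p)\phi(p)\le0$ for all $p$, then $\cQ_i[\gamma]\ge0$. Here some $\rho^i_p$ may be zero.
\end{lemma}

\begin{proof}
Multiply by $Y(p)^2/\phi(p)$, sum over $p$, and use
\[
\big(\phi(p)-\phi(q)\big)\Big(\frac{Y(p)^2}{\phi(p)}-\frac{Y(q)^2}{\phi(q)}\Big)\le\big(Y(p)-Y(q)\big)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{freeze}
Let $y_n$, $n\in\mathbb Z/n_0\mathbb Z$, be distinct real numbers. There are $c_{nl}=c_{ln}\ge0$ such that $\sum_lc_{nl}(y_l-y_n)=y_{n-1}-y_n$ for every $n$.
\end{lemma}

\begin{proof}
Order the numbers as $y_{\pi(1)}<\dots<y_{\pi(n_0)}$, and put $F_s=\sum_{r\le s}(y_{\pi(r)-1}-y_{\pi(r)})$. Any $s$ of the numbers have a sum at least that of the $s$ smallest. Hence $F_s\ge0$, and $F_0=F_{n_0}=0$. Give the pair $\{\pi(s),\pi(s+1)\}$ the conductance $F_s/(y_{\pi(s+1)}-y_{\pi(s)})$, and all other pairs zero. At $n=\pi(s)$ the sum in question is $F_s-F_{s-1}=y_{n-1}-y_n$.
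\end{proof}

\begin{lemma}\label{disc}
Let $\theta>0$ and finitely many $f\in C^2(\oO)$ with $\partial_\nu f=0$ be given. Take a sufficiently fine finite partition of $\Om$ into sets $\Om_a$ of positive measure, points $x_a\in\Om_a$, and $\mu_a=|\Om_a|$. Then there are conductances for which $|\cL_if(a)-L_if(x_a)|<\theta$ for all $i$, $a$ and $f$, where $f(a)=f(x_a)$.
\end{lemma}

\begin{proof}
The Neumann semigroup $e^{tL_i}$ is positive, fixes constants, is symmetric in $L^2(dx/d_i)$, and is strongly continuous on $C(\oO)$. Fix $h>0$ such that $|h^{-1}(e^{hL_i}f-f)-L_if|<\theta/2$ for all $i$ and $f$. Set $c^i_{ab}=h^{-1}\int_{\Om_a}e^{hL_i}\mathbf 1_{\Om_b}\,dx/d_i$. If $\bar f$ is the step function with values $f(x_a)$, then
\[
\cL_if(a)=\frac{d_i(x_a)}{|\Om_a|}\int_{\Om_a}\frac{e^{hL_i}\bar f-\bar f}{h}\,\frac{dx}{d_i}.
\]
The claim follows because $\bar f\to f$ uniformly as the mesh tends to zero.
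\end{proof}

Finally, let $y\ne y'$ and $e,e'$ be vectors in $\R^k$. The affine map
\begin{equation}\label{interp}
\ell(s)=e'+\frac{(y-y')\cdot(s-y')}{|y-y'|^2}(e-e'),\qquad\|\ell\|\le|e'|+(1+|y'|)\frac{|e-e'|}{|y-y'|},
\end{equation}
satisfies $\ell(y)=e$ and $\ell(y')=e'$.

\section{Two species competition model}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{Sufficiency.} Put $b=u_1^*d_2/(u_2^*d_1)$. With $\kappa=(1,\xi)$, the hypothesis of Lemma \ref{lyap} is
\[
4a_{11}a_{22}>\big(a_{12}\sqrt{b/\xi}+a_{21}\sqrt{\xi/b}\big)^2 .
\]
Let $\hat a_{ij}=\max a_{ij}$ under $\mathbf{(A_1)}$ and $\hat a_{ij}=a_{ij}$ under $\mathbf{(A_2)}$. Take the constant $\xi=(\hat a_{12}/\hat a_{21})\sqrt{\min b\,\max b}$. The right side is then at most
\[
\hat a_{12}\hat a_{21}(\beta^{1/4}+\beta^{-1/4})^2=4\Lambda(\beta)\hat a_{12}\hat a_{21},
\]
so the lemma applies. The form in Lemma \ref{lyap} is unchanged when $(a_{ij},d_i)$ is replaced by $(a_{ij}/d_i,1)$. This gives the cases $\mathbf{(A_3)}$ and $\mathbf{(A_4)}$.

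\emph{Optimality.} Let $\beta>1$ and $0<K<\Lambda(\beta)$. Suppose a function $b$ on $\Om$ takes only the values $1$ and $\beta$, on sets whose measures are in the ratio $\beta^{3/2}:1$. Then $\int b\int b^2=\Lambda(\beta)(\int b^{3/2})^2$. By approximation there is a smooth $b$, constant near $\partial\Om$, with $\min b=1$ and $\max b=\beta$, such that $a=\sqrt K\,b^{3/2}$ satisfies $(\int a)^2<\int b\int b^2$. Hence there is $\theta>0$ for which
\[
f_1=a-\theta b^2,\qquad f_2=\theta a-b
\]
have negative averages $\bar f_1,\bar f_2$.

Fix a constant $d_1>0$ with $d_1\Delta b<b$. For $s>0$ set $\sigma_i=1$, $d_2=1/s$, and
\[
a_{12}=a_{21}=1,\quad a_{11}=\frac a{b^3},\quad a_{22}=a,\quad m_1=sa_{11}b+1-\frac{d_1\Delta b}b,\quad m_2=sb+a .
\]
Then $m_i>0$, $a_{11}a_{22}=K$, and $u^*=(sb,1)$ is an equilibrium for which both ratios equal $\beta$. Each of the four conditions reads $K>\Lambda(\beta)$, so it suffices to show that $u^*$ is not attracting.

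The linearization at $u^*$, applied to $(b\psi_1,-\psi_2)$, equals $(E_1/b,-E_2/s)$, where
\[
E_1=d_1\dv(b^2\nabla\psi_1)-s(a\psi_1-b^2\psi_2),\qquad E_2=\Delta\psi_2-s(a\psi_2-b\psi_1).
\]
Solve the Neumann problems $d_1\dv(b^2\nabla\chi_1)=f_1-\bar f_1$ and $\Delta\chi_2=f_2-\bar f_2$, and take $\psi=(1,\theta)+s\chi$. For small $s$ we have $\psi_i>0$ and $E_i=-s\bar f_i+O(s^2)>0$. Thus, for small $\tau>0$, the pair $(u_1^*+\tau b\psi_1,\,u_2^*-\tau\psi_2)$ is a positive lower solution in the competitive order. The solution starting from it satisfies $u_1\ge u_1^*+\tau b\psi_1$ for all $t$, and so does not converge to $u^*$.
\end{proof}

\section{$k$ species competition models}

\subsection{Global stability of the saturated equilibrium solution}\label{s41}

In this subsection $N\ge1$ and $\mathbf{(P)}$ holds. Fix $\sigma$ and a saturated equilibrium $v\not\equiv0$, and put
\[
I=\{i:v_i>0\},\qquad J=\{j:v_j\equiv0\},\qquad v_0=\min_{i\in I}\min_{\oO}v_i .
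\]
We first exclude approximate periodic solutions that differ appreciably from $v$. We write $f^-=\max(-f,0)$.

\begin{proposition}\label{key}
Let $M>0$ and $0<\delta<v_0/2$. For small $\eta>0$, there are no $T>0$, set $Z\subset\{1,\dots,k\}$ with $I\not\subset Z$, and $T$-periodic $y\in C^{2,1}(\oO\times\R;[0,M]^k)$ with $\partial_\nu y=0$ that satisfy {\rm(a)--(d)} below. Here
\[
f_i=L_iy_i+y_ig_i(x,y)-\partial_ty_i,\qquad E_i=\{y_i>\delta,\ |y_i-v_i|>\delta\},
\]
and integrals and measures are taken over $\Om\times(0,T)$.
\begin{enumerate}
\item[\rm(a)] $y_i\equiv v_i$ for $i\in Z$, and $y_i>0$ for $i\notin Z$.
\item[\rm(b)] $-\eta\le f_i\le\eta y_i$ and $\iint f_i^-\le\eta$ for all $i$.
\item[\rm(c)] $|E_j|>\delta$ for $j\in J\setminus Z$.
\item[\rm(d)] Either $|y-v|>\delta$ everywhere, or $|E_i|>\delta$ and $\iint|f_i|\le\eta$ for all $i\in I\setminus Z$.
\end{enumerate}
\end{proposition}

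\begin{proof}
Suppose they exist, with $\eta<1$. Below, $C$ denotes constants independent of $\eta$, $T$, $y$ and the discretization. We construct a $C\eta$-patch system with two saturated equilibria that differ in every patch. For small $\eta$ this contradicts $\mathbf{(P)}$. Put $\eta_0=\eta/(1+T)$ and $S=T/\eta$.

\emph{Step 1: replacing time by patches.} Choose a small $\tau=T/n_0$. Then apply Lemma \ref{disc} to the functions $y_i(\cdot,n\tau)$, $v_i$, and the positive principal eigenfunctions of $L_j+g_j(\cdot,v)$, $j\in J$. The set $P$ consists of
\begin{itemize}
\item \emph{ordinary} patches $(a,n)$, $n\in\mathbb Z/n_0\mathbb Z$, of weight $\tau|\Om_a|$;
\item \emph{reservoir} patches $(a,*)$, of weight $S|\Om_a|$.
\end{itemize}
Both kinds are located at $x_a$. Within each layer use the conductances of Lemma \ref{disc}, multiplied by $\tau$ or $S$ respectively. Put
\[
V(a,n)=V(a,*)=U(a,*)=v(x_a),\qquad U(a,n)=y(x_a,n\tau).
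\]
For $i\notin Z$, change the $U_i(a,n)$ by arbitrarily small amounts so that, for each $a$, they are distinct and differ from $v_i(x_a)$. For these $i$, Lemma \ref{freeze} provides links among the ordinary patches with the same $a$ that contribute exactly
\[
\big(U_i(a,n-1)-U_i(a,n)\big)/\tau
\]
to $\cL_iU_i(a,n)$. They contribute nothing to $\cL_iV_i$.

Throughout the construction we write
\[
W=U-V,\qquad R_i=\cL_iU_i+U_ig_i(x_p,U),\qquad R_i'=\cL_iV_i+V_ig_i(x_p,V)
\]
for the current values. At present $R_i(a,n)-f_i(x_a,n\tau)$, $R_i(a,*)$ and $R_i'$ can be made arbitrarily small. Moreover $R_i=0$ where $U_i=0$, and $R_i'=0$ where $V_i=0$. We may therefore assume that
\begin{equation}\label{r1}
-2\eta\le R_i\le2\eta U_i,\qquad|R_i'|\le\eta V_i,\qquad\sum_{p\ \rm ordinary}\mu_pR_i^-(p)\le2\eta .
\end{equation}
By Lemma \ref{super}, applied to the sampled eigenfunctions, we may also assume that
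\begin{equation}\label{r2}
\cQ_j[g_j(x_p,V)-\eta_0]\ge0\qquad(j\in J).
\end{equation}
Adding links preserves \eqref{r2}.

Let $\cE_i$ be the set of ordinary patches with $U_i>\delta$ and $|W_i|>\delta$. Since $E_i$ is open, we may assume that the total weight $\mu(\cE_i)$ exceeds $\delta$ whenever $|E_i|>\delta$. Call a patch \emph{close} if $|W(p)|<\delta/2$ at this stage. Under the first alternative of (d), no ordinary patch is close. Under the second we may assume that
\begin{equation}\label{r3}
\sum_{p\ \rm ordinary}\mu_p|R_i(p)-R_i'(p)|\le2\eta\qquad(i\in I\setminus Z).
\end{equation}

\emph{Step 2: making the errors small relative to the densities.} Let $i\notin Z$, and let $p=(a,n)$ be an ordinary patch with $U_i(p)<\delta/2$. We raise $R_i(p)$ by
\[
h_i(p)=R_i^-(p)+2\eta_0U_i(p),
\]
by linking $p$ to patches where $U_i>\delta$. If $i\in I$, link $p$ to $(a,*)$. If $i\in J$, link $p$ to every $q\in\cE_i$, with $q$ supplying the fraction $\mu_q/\mu(\cE_i)$ of $h_i(p)$.

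In both cases $V_i$ has the same value at the two ends, so $R_i'$ is unchanged. At a supplying patch, $R_i$ falls in total by at most $C\eta$. For $i\in I$ this follows from $h_i\le C\eta$ and $T\le S$. For $i\in J$ it follows from $\sum_p\mu_ph_i(p)\le C\eta$ and $\mu(\cE_i)>\delta$. Together with \eqref{r1}, this gives
\begin{gather}
|R_i|\le C\eta U_i,\qquad|R_i'|\le C\eta V_i\qquad\text{for all $i$ and all patches},\label{r4}\\
R_j>\eta_0U_j\qquad\text{at close ordinary patches, for }j\in J\setminus Z.\label{r5}
\end{gather}

\emph{Step 3: making the two errors equal at close patches.} Adjoin a mirror copy $\bar P=\{\bar p\}$ of the system, with $U(\bar p)=V(p)$ and $V(\bar p)=U(p)$. Every later change is made together with its mirror image, so it suffices to follow $R$ and $R'$ on $P$. We shall obtain
\begin{equation}\label{r6}
R_i(p)=R_i'(p)\quad\text{for $i\in I$ and close $p$},\qquad W(p)\ne0\quad\text{for all }p,
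\end{equation}
while keeping \eqref{r4} and \eqref{r5}. Write $D=R-R'$.

Let $\Gamma$ be the set of pairs $(i,p)$ with $i\in I$ and $W_i(p)=0$. These are the pairs with $i\in I$ for which $i\in Z$ or $p$ is a reservoir patch. Fix $i_0\in I\setminus Z$. Since $W_{i_0}(a,0)\ne0$, we can arrange that $D_{i_0}(a,*)\ne0$ for all $a$, by adding arbitrarily weak links of species $i_0$ between $(a,*)$ and $(a,0)$.

Now replace $U_i(p)$ by $V_i(p)+w_i(p)$ for $(i,p)\in\Gamma$. The restriction of $D$ to $\Gamma$ is a polynomial $D(w)$. By the implicit function theorem, $w=\theta D(w)$ has a solution with $w\to0$ as $\theta\downarrow0$. For $(i,p)\in\Gamma$, add a link of species $i$ between $p$ and $\bar p$ with conductance $\rho^i_p/(2\theta)$. It changes $R_i(p)$ by $-w_i(p)/(2\theta)$ and $R_i'(p)$ by the opposite amount, so it replaces both by their mean. For small $\theta$, \eqref{r4} and \eqref{r5} persist, $W_{i_0}$ vanishes nowhere, and
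\begin{equation}\label{r7}
|g(x_p,U)-g(x_p,V)|\le\eta_0\quad\text{on the reservoir}.
\end{equation}

It remains to treat $i\in I\setminus Z$ at close ordinary patches $p$. If there are any, the second alternative of (d) holds. At these patches $U_i>v_0-\delta/2>\delta$, so Step 2 did not change $R_i$. By \eqref{r3} we may still assume that $\sum\mu_p|D_i(p)|\le3\eta$, the sum being over these patches.

Let $q\in\cE_i$. The numbers $W_i(q)-W_i(p)$ and $W_i(\bar q)-W_i(p)$ have opposite signs and absolute values above $\delta/2$. Choose $q'\in\{q,\bar q\}$ with $(W_i(q')-W_i(p))D_i(p)\le0$, and link $p$ to $q'$ with conductance
\[
\rho^i_p\,\frac{\mu_q}{\mu(\cE_i)}\,\frac{|D_i(p)|}{|W_i(q')-W_i(p)|}.
\]
Together these links cancel $D_i(p)$. They change $R_i(p)$ and $R_i'(p)$ by at most $C|D_i(p)|\le C\eta$. At $q\in\cE_i$, which is not close, the total change is at most
\[
\frac C{\mu(\cE_i)}\sum\mu_p|D_i(p)|\le C\eta .
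\]
Since $U_i,V_i>\delta$ at all patches involved, \eqref{r4} persists. This proves \eqref{r6}.

\emph{Step 4: absorbing the errors in the reaction.} We define $e,e'$ on $P$ so that the saturated equilibrium conditions hold for $U$ with rates $g(x_p,U)+e$, and for $V$ with rates $g(x_p,V)+e'$. On $\bar P$ the two vectors are interchanged.

For $i\in I$, put $e_i=-R_i/U_i$ and $e_i'=-R_i'/V_i$. Then $U_i$ and $V_i$ are positive solutions of their equations on $P\cup\bar P$, and Lemma \ref{super} applies.

For $j\in J\setminus Z$, no link of species $j$ joins $P$ to $\bar P$, or an ordinary patch to the reservoir. At ordinary patches put $e_j=-R_j/U_j$, and put $e_j'=e_j$ if the patch is close and $e_j'=-\eta_0$ if not. On the reservoir put $e_j=e_j'=-2\eta_0$. By \eqref{r5} we have $e_j'\le-\eta_0$, so \eqref{r2} gives the condition for $V_j=0$. The condition for $U_j$ follows from Lemma \ref{super} on the ordinary patches, and from \eqref{r2} and \eqref{r7} on the reservoir.

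For $j\in J\cap Z$ we have $U_j=V_j=0$. Test \eqref{r2} with a constant, and use \eqref{r7} and $T=\eta S$. This shows that the $\rho^j$-weighted averages over $P$ of $g_j(x_p,V)$ and $g_j(x_p,U)$ are less than $C\eta$. Put $e_j=e_j'=-C\eta$, so that both rates have negative average. Link all pairs of patches in $P$, for species $j$, with a large conductance. Both forms then become nonnegative.

By \eqref{r4}, $|e|+|e'|\le C\eta$. At a close patch, $e_j=e_j'$ for $j\in J$, and \eqref{r6} gives
\[
|e_i-e_i'|=\frac{|R_i|\,|W_i|}{U_iV_i}\le C\eta|W_i|\qquad(i\in I).
\]
At the other patches $|W|\ge\delta/2$. Hence $|e-e'|\le C\eta|W|$ everywhere. By \eqref{interp} there are affine maps $\ell_p$ with $\ell_p(U(p))=e(p)$, $\ell_p(V(p))=e'(p)$ and $\|\ell_p\|<C\eta$. Taking $g^p=g^{\bar p}=g(x_p,\cdot)+\ell_p$ completes the construction.
\end{proof}

The next lemma produces approximate periodic solutions from true solutions.

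\begin{lemma}\label{close}
Let $u$ be a solution of \eqref{sys} and $s_n\to\infty$, or a bounded entire solution and $s_n\to-\infty$. Suppose that $u(s_n)\to z\in\omega(u)$. Then there are $t_n>s_n+2$, each as large as desired, and nonnegative $(t_n-s_n)$-periodic functions $y=y^n\in C^{2,1}$ with $\partial_\nu y=0$, having the following properties.
\begin{enumerate}
\item[\rm(i)] $y=u$ on $[s_n+1,t_n]$, and $y=u+o(1)$ on $[s_n,s_n+1]$.
\item[\rm(ii)] $y_i>0$ if $u_i>0$, and $y_i\equiv v_i$ if $u_i\equiv v_i$.
\item[\rm(iii)] $-o(1)\le f_i\le o(1)y_i$ and $\iint|f_i|=o(1)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_n$ large with $\|u(t_n)-z\|_\infty<1/n$. Taking $u(t_n)$ still closer to $z$, we can ensure that
\[
u_i(t_n+t)\le u_i(s_n+t)\quad\text{for $0\le t\le1$, whenever }z_i=0 .
\]
Indeed, either $u_i\equiv0$ or the right side has a positive minimum.

Let $\hat u(t)=u(t+t_n-s_n)$. Fix a smooth nondecreasing $\zeta$ that equals $0$ near $0$ and equals $1$ on $[1,\infty)$. On $[s_n,t_n]$ put $y=\zeta u+(1-\zeta)\hat u$, with $\zeta=\zeta(t-s_n)$. This extends periodically to a $C^{2,1}$ function.

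On $[s_n+1,t_n]$ we have $f=0$. On $[s_n,s_n+1]$, both $u$ and $\hat u$ approach the solution starting from $z$, and
\begin{align*}
f_i&=-\zeta'(u_i-\hat u_i)+\zeta u_i\big(g_i(x,y)-g_i(x,u)\big)+(1-\zeta)\hat u_i\big(g_i(x,y)-g_i(x,\hat u)\big)\\
&=-\zeta'(u_i-\hat u_i)+o(1)y_i .
\end{align*}
The first term is $o(1)$. It is nonpositive if $z_i=0$. If $z_i>0$, then $y_i$ is bounded away from zero on this interval. This proves (iii).
\end{proof}

We also note the following consequence of $a_{ij}>0$:
\begin{equation}\label{notall}
\text{if $u_i\equiv v_i$ for all $i\in I$, then $u\equiv v$.}
\end{equation}
Indeed, the equation for any $i\in I$ then reduces to $\sum_{j\in J}a_{ij}u_j=0$.

\begin{lemma}\label{visit}
If $\varphi_i\not\equiv0$ for all $i\in I$, then $v\in\omega(u)$.
\end{lemma}

\begin{proof}
Suppose not. Among the counterexamples, choose $u$ for which $Z(u)=\{i:u_i\equiv v_i\}$ has the most elements. Call $i$ \emph{active} if $z_i(x)\notin\{0,v_i(x)\}$ for some $z\in\omega(u)$ and $x\in\oO$. By uniform continuity of $u$, there is $\delta\in(0,v_0/2)$ such that $\{u_i>\delta,\ |u_i-v_i|>\delta\}$ has infinite measure for each active $i$. So in Lemma \ref{close} we can arrange that $|E_i|>\delta$ for all active $i$.

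\emph{Case 1: some $z\in\omega(u)$ has $z_i>0$ for all $i\in I$.} The solution starting from $z$ stays in $\omega(u)$, so it is also a counterexample. Its $i$-th component equals $v_i$ whenever $u_i(t)\to v_i$. By the choice of $u$, it follows that $u_i(t)\not\to v_i$ for $i\notin Z(u)$.

Every such $i$ is active. This is clear for $i\in J$. For $i\in I$, there is $x$ such that the interval $\{z_i'(x):z'\in\omega(u)\}$ contains a number different from $v_i(x)$. It also contains $z_i(x)>0$, so it contains a number outside $\{0,v_i(x)\}$.

By \eqref{notall}, $I\not\subset Z(u)$. Lemma \ref{close}, applied at $z$, now gives functions satisfying (a)--(d) with $Z=Z(u)$ and arbitrarily small $\eta$. This contradicts Proposition \ref{key}.

\emph{Case 2: every $z\in\omega(u)$ has $z_i=0$ for some $i\in I$.} Let $Z=\{j\in J:u_j(t)\to0\}$. All $j\in J\setminus Z$ are active. Apply Lemma \ref{close} at any $z\in\omega(u)$, and then replace $y_j$ by $0$ for $j\in Z$. This makes $f_j=0$ for $j\in Z$, and adds to each other $f_i$ a term between $0$ and $o(1)y_i$. Thus (a)--(c) hold with arbitrarily small $\eta$. At each large time, some $u_i$ with $i\in I$ is uniformly small, so the first alternative of (d) holds. This again contradicts Proposition \ref{key}.
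\end{proof}

\begin{lemma}\label{stable}
The equilibrium $v$ is Lyapunov stable.
\end{lemma}

\begin{proof}
Otherwise there are $r\in(0,v_0)$ and solutions that start arbitrarily near $v$ and reach distance $r$ from it. The first times at which they do so tend to infinity. Translating these times to $0$ and passing to a limit, we obtain a bounded entire solution $u$ with
\[
\|u(t)-v\|_\infty\le r\quad(t\le0),\qquad\|u(0)-v\|_\infty=r .
\]
Its $\alpha$-limit set is compact and invariant, and each of its points has positive components for $i\in I$. By Lemma \ref{visit} this set contains $v$, so $u(s_n)\to v$ for some $s_n\to-\infty$. The same lemma gives $v\in\omega(u)$.

Let $Z=\{i:u_i\equiv v_i\text{ on }\oO\times\R\}$. By \eqref{notall}, $I\not\subset Z$. For $i\notin Z$, the component $u_i$ is positive and differs somewhere from $v_i$. So for a small $\delta$, the set $\{u_i>\delta,\ |u_i-v_i|>\delta\}$ has measure above $\delta$ within a fixed bounded time interval. Lemma \ref{close} with $z=v$ now contradicts Proposition \ref{key}.
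\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)} and of $\mathbf{(P)}\Rightarrow\mathbf{(G)}$]
Let $v$ be any saturated equilibrium. If $v\not\equiv0$, Lemmas \ref{visit} and \ref{stable} give stability and convergence. If $v\equiv0$, then $\lambda_i(m_i)\le0$ for all $i$, and both follow by comparison with the scalar logistic equations. Since every saturated equilibrium is globally attracting, there is only one.

If $\mathbf{(P)}$ holds for $g$ with $\ep$, it holds with $\ep/2$ for every $\ep/2$-perturbation of $g$. Hence $\mathbf{(G)}$ follows.
\end{proof}

\subsection{Necessity of the conditions}

The two propositions below complete the proof of Theorem \ref{main}.

\begin{proposition}
In every dimension, $\mathbf{(G)}$ implies $\mathbf{(U)}$.
\end{proposition}

\begin{proof}
Suppose that an $\ep$-perturbation $\tilde g$ has saturated equilibria $u\ne v$ for some $\sigma$. Put $w=u-v$. Subtract $\theta\,w(x)\cdot(y-v(x))$ from $\tilde g_i(x,y)$ if $u_i\equiv0$, and subtract $\theta\,w(x)\cdot(u(x)-y)$ if $v_i\equiv0$. For small $\theta>0$ the result is still an $\ep$-perturbation, with equilibria $u$ and $v$. At each of them, the growth rate of every absent species has fallen by $\theta|w|^2$. All its invasion eigenvalues are therefore negative. It suffices to show that each of $u,v$ attracts some positive solution.

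Consider $v$. The linearization at $v$ generates a compact analytic semigroup on $C(\oO)^k$. Let $X_-\oplus X_+$ be the spectral splitting into $\operatorname{Re}\lambda<0$ and $\operatorname{Re}\lambda\ge0$. The linearized equations of the absent species decouple and have negative spectrum. Hence all elements of $X_+$ vanish in those components.

The Lyapunov--Perron construction of the strong stable manifold (see \cite{Henry}) gives, for each small $\xi\in X_-$, a solution converging exponentially to $v$. Its initial value lies in $v+\xi+X_+$, within $O(\|\xi\|)$ of $v$. Take $\xi$ to be the $X_-$-component of a small positive constant vector. Then all components of the initial value are positive. The same argument applies to $u$, so $\mathbf{(G)}$ fails for this $\ep$.
\end{proof}

\begin{proposition}
If $N\ge2$, then $\mathbf{(U)}$ implies $\mathbf{(P)}$.
\end{proposition}

\begin{proof}
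Let $0<\ep<\min_{i,j,x}a_{ij}(x)$. Suppose an $\ep$-patch system has saturated equilibria $U,V$ that differ in every patch, with rates $\gamma,\gamma'$. We construct $\sigma$ and an $\ep$-perturbation of $g$ with two saturated equilibria.

\emph{Step 1: making the graphs planar.} Consider a connected component of the graph of links of species $i$. By the Perron--Frobenius theorem, there are positive vectors $\phi,\psi$ on it with
\[
(\cL_i+\gamma_i)\phi=\lambda\phi,\qquad(\cL_i+\gamma_i')\psi=\lambda'\psi,\qquad\lambda,\lambda'\le0 .
\]
They can be chosen so that, on this component, either $U_i=0$, or $U_i=\phi$ and $\lambda=0$; and likewise for $V_i$.

Perturb $\phi,\psi$ slightly so that the points $X_p=(\phi(p),\psi(p))\in\R^2$ are distinct and no three are collinear. Redefine $U_i,V_i,\gamma_i,\gamma_i'$ by the same relations, keeping $\lambda,\lambda'$. Do this for all species and components. Since $U(p)\ne V(p)$, formula \eqref{interp} shows that only a small change of $g^p$ is needed. So we still have an $\ep$-patch system.

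For each component, draw its links as segments $X_pX_q$. Insert a new vertex at each crossing, as is customary in the statics of planar frameworks. A piece of $X_pX_q$ of relative length $t$ receives the conductance $c^i_{pq}/t$. Then $\sum_qc^i_{pq}(X_q-X_p)$ is unchanged at old vertices and is zero at new ones. At new vertices put $\rho^i_p=0$, extend $\phi,\psi$ as the coordinates, and extend $U_i,V_i$ accordingly. The graph of species $i$ is now a disjoint union of planar graphs. By Lemma \ref{super},
\begin{equation}\label{planar}
\cQ_i[\gamma_i]\ge0,\quad\cQ_i[\gamma_i](U_i)=0,\qquad\cQ_i[\gamma_i']\ge0,\quad\cQ_i[\gamma_i'](V_i)=0 .
\end{equation}

\emph{Step 2: the dispersal coefficients.} Fix $\delta>0$. Multiply all weights and conductances by one small factor. We can then choose disjoint closed balls $B_p\subset\Om$, $p\in P$, within distance $\delta$ of $x_p$ and with $|B_p|=\mu_p$. For new vertices put $B_p=\emptyset$.

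Draw the graph of species $i$ in $\Om$, with the balls as old vertices, points as new vertices, and noncrossing polygonal arcs as links. This is possible because $N\ge2$. When $N=2$, first draw the graph in a disc, with small discs as old vertices, and move these onto the $B_p$ by a diffeomorphism of $\Om$. Drawings for different species may overlap.

Let $\theta>0$. Thicken the drawing, turning the arcs into thin tubes and adding a volume less than $\theta$. Inside a straight part of each tube, mark a cylindrical section $T_{pq}$ whose cross-sectional measure divided by its length is $c^i_{pq}$. Removing these cylinders leaves Lipschitz domains $O_p\supset B_p$ with disjoint closures, one for each vertex.

Choose Lipschitz functions $0\le\xi_p\le1$ on $\Om$ such that $\xi_p=1$ on $O_p$, $\xi_p=0$ on the other $O_q$, $\xi_p$ is affine on each cylinder, and $|\operatorname{supp}\xi_p\setminus B_p|<2\theta$. Choose also smooth positive functions $\sigma_i^n$ such that
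\begin{itemize}
\item $\sigma_i^n=1$ on the cylinders and $\sigma_i^n\ge1$ on $\bigcup O_p$;
\item on each compact subset of $\bigcup O_p$, $\sigma_i^n=n$ for large $n$;
\item the integral of $\sigma_i^n$ over the rest of $\Om$ tends to zero as $n\to\infty$.
\end{itemize}

\emph{Step 3: two auxiliary systems.} Let $0\le\chi\le1$ be smooth and supported in the interiors of the balls, with $\int_{B_p}(1-\chi)<\theta$. Define $G=(1-\chi)g+\chi H$, where
\[
H_i(x,y)=\frac{d_i(x)}{d_i(x_p)}\big(\gamma_i(p)+U_i(p)-y_i\big)\quad\text{for }x\in B_p .
\]
Define $G'$ and $H'$ in the same way from $\gamma'$ and $V$. Lemma \ref{exist} gives saturated equilibria $u^n$ for $(\sigma^n,G)$ and $v^n$ for $(\sigma^n,G')$. They are bounded independently of $n$ and $\theta$.

Testing the equation with $u_i^n$ gives $\int\sigma_i^n|\nabla u_i^n|^2\le C$. Along a subsequence, $u_i^n$ therefore converges weakly in $H^1(O_p)$ to a constant $Y(p)\ge0$. The traces on the ends of the cylinders converge as well. Since $\Delta u_i^n=O(1/n)$ near $B_p$, the convergence is uniform on $B_p$.

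Now test the equation with $\xi_p$. The cylinder $T_{pq}$ contributes $c^i_{pq}$ times the difference of the averages of $u_i^n$ over its two ends. The gradient term outside the cylinders tends to zero, by the Cauchy--Schwarz inequality. Hence
\[
\sum_qc^i_{pq}\big(Y(p)-Y(q)\big)=\rho^i_pY(p)\big(\gamma_i(p)+U_i(p)-Y(p)\big)+O(\theta).
\]
Saturation means that $\int\sigma_i^n|\nabla\xi|^2\ge\int G_i(x,u^n)\xi^2/d_i$ for all $\xi\in H^1(\Om)$. With $\xi=\sum\Xi(p)\xi_p$, this gives in the limit
\[
\cQ_i[\gamma_i+U_i-Y](\Xi)\ge-C\theta|\Xi|^2 .
\]
For any limit point $Y$ as $\theta\to0$, the form $\cQ_i[\gamma_i+U_i-Y]$ is thus nonnegative and vanishes at $Y$. Comparison with \eqref{planar} yields
\[
\sum_p\rho^i_p(Y-U_i)Y^2\le0\le\sum_p\rho^i_p(Y-U_i)U_i^2 .
\]
So $\sum\rho^i_p(Y-U_i)^2(Y+U_i)\le0$, and $Y=U_i$ on $P$. The same reasoning applies to $v^n$. We can therefore fix $\theta$, and then $n$, so that $u=u^n$ and $v=v^n$ satisfy
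\[
|u-U(p)|+|v-V(p)|<\delta\quad\text{on }B_p,\ p\in P .
\]

\emph{Step 4: one reaction term for both equilibria.} As $\delta\to0$, the vectors $H(x,u)-g^p(u)$ and $H'(x,v)-g^p(v)$ tend to zero uniformly on $B_p$, while $|u-v|$ stays away from zero there. Let $\ell_x$ be the map \eqref{interp} that takes these two values at $u(x)$ and $v(x)$. Then $\|\ell_x\|\to0$ uniformly. Put $\tilde g=g$ outside the balls, and
\[
\tilde g(x,y)=(1-\chi)g(x,y)+\chi\big(g^p(y)+\ell_x(y)\big)\quad\text{on }B_p .
\]
For small $\delta$ this is an $\ep$-perturbation of $g$. It satisfies $\tilde g(x,u)=G(x,u)$ and $\tilde g(x,v)=G'(x,v)$. Hence $u$ and $v$ are distinct saturated equilibria for $(\sigma^n,\tilde g)$.
\end{proof}

\begin{example}\label{ml}
The equivalence fails without perturbations. Consider the critical system of \cite{ML}: $k=3$, $d_i=m_i=1$, and $A$ is circulant with first row $(1,\frac32,\frac12)$. Then $A$ is invertible and $w^TAw=(\sum w_i)^2$.

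Let $v$ be saturated for some $\sigma$, and put $w_i=v_i-\frac13$, so that $g=-Aw$ at $v$. We have $\int v_ig_i=0$ and $\int g_i\le0$. Hence
\[
0\le\int w^TAw=\frac13\sum_i\int g_i\le0,
\]
and $\int g_i=0$ for each $i$. The constants thus maximize the Rayleigh quotient of $L_i+g_i$, which forces $g_i\equiv0$ and $w=0$. So the saturated equilibrium is unique for every $\sigma$. It is not globally attracting, because spatially constant solutions with $u_1+u_2+u_3=1$ conserve $u_1u_2u_3$.
\end{example}

\subsection{Explicit conditions for global stability}

By Theorem \ref{main}, global stability can be proved by an algebraic uniqueness argument. Starting from $\underline c^{\,0}=0$, define
\[
\bar c_i^{\,n}=\max_{\oO}\frac{(m_i-\sum_{j\ne i}a_{ij}\underline c_j^{\,n})^+}{a_{ii}},\qquad
\underline c_i^{\,n+1}=\min_{\oO}\frac{(m_i-\sum_{j\ne i}a_{ij}\bar c_j^{\,n})^+}{a_{ii}} .
\]
These sequences are monotone. Denote their limits by $\bar c$ and $\underline c$.

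\begin{corollary}\label{explicit}
Let $r>1$, and assume that $r=3$ or that all $\underline c_i>0$. Suppose that, for some constants $\kappa_i>0$,
\begin{equation}\label{lr}
\sum_i\frac{\kappa_i\,s_i^{3-r}}{d_i(x)}\,|w_i|^{r-2}w_i\,(A(x)w)_i>0\qquad\text{for }x\in\oO,\ w\ne0,\ \underline c\le s\le\bar c ,
\end{equation}
where $s_i^0=1$. Then $\mathbf{(P)}$ holds, and so do the conclusions of Theorem \ref{main}{\rm(ii)}.
\end{corollary}

\begin{proof}
Let $U$ be a saturated equilibrium of an $\ep$-patch system. At a positive maximum of $U_i$ we have $\gamma_i\ge0$. At some minimum point of $U_i$ we have $\gamma_i\le0$; if the minimum is zero, test $\cQ_i[\gamma_i]$ with the indicator of a component on which $U_i$ vanishes. Induction gives $\underline c^{\,n}-C_n\ep\le U\le\bar c^{\,n}+C_n\ep$, with $C_n$ independent of the patch system.

Let $V$ be another saturated equilibrium, and put $W=U-V$ and $s_i=\sqrt{U_iV_i}$. For small $\ep$, compactness shows that \eqref{lr} holds at every patch for these $s_i$, with $A^p=-Dg^p$ in place of $A(x_p)$.

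On a component where $U_i,V_i>0$, put $t=U_i/V_i$. For increasing $h$, summation by parts gives the discrete Picone identity
\[
\sum_p\rho^i_pU_iV_i\,h(t)(A^pW)_i=-\sum_{\{p,q\}}c^i_{pq}V_i(p)V_i(q)\big(t(p)-t(q)\big)\big(h(t(p))-h(t(q))\big)\le0 .
\]
With $h(t)=|t^{1/2}-t^{-1/2}|^{r-2}(t^{1/2}-t^{-1/2})$, this reads
\[
\sum_p\rho^i_ps_i^{3-r}|W_i|^{r-2}W_i(A^pW)_i\le0 .
\]
If $r=3$, the last inequality also holds on a component where $V_i=0$, because there $\cQ_i[\gamma_i'](U_i)\ge0=\cQ_i[\gamma_i](U_i)$. The case $U_i=0$ is symmetric. Multiply by $\kappa_i$ and sum over components and species. Then \eqref{lr} forces $W=0$.
\end{proof}

For two species, the exponent $r=3$ appears in the arguments of \cite{HN,FL}. The exponent $r=2$ corresponds to the functional of \cite{NSW}.

\begin{example}
(i) The systems of \cite[Theorem 1.2]{NSW} satisfy $\mathbf{(P)}$. There the $d_i$ and $A=I_k+B$ are constant, $B$ has zero diagonal, and $Q(I_k-B)+(I_k-B)^TQ$ is positive definite for a positive diagonal $Q$. So the Perron root $\lambda$ of $B$ is less than $1$. Let $\xi,\zeta$ be right and left Perron vectors. Take $r=3$, $\kappa_i=d_i\zeta_i/\xi_i^2$ and $w_i=\xi_iz_i$. By Young's inequality, the sum in \eqref{lr} is at least $(1-\lambda)\sum\zeta_i\xi_i|z_i|^3$.

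(ii) Let all coefficients vary. Suppose that all $\underline c_i>0$ and that, for some positive vector $\xi$ and some $\theta\in(0,1)$,
\[
\sum_{j\ne i}a_{ij}(x)\xi_j\le\theta\,\frac{\underline c_i}{\bar c_i}\,a_{ii}(x)\xi_i\qquad(x\in\oO,\ 1\le i\le k).
\]
Then $\mathbf{(P)}$ holds, with no condition on the $d_i(x)$. Take $r>3$, $\kappa_i=\bar c_i^{\,r-3}\xi_i^{-r}$ and $w_i=\xi_iz_i$ with $\max|z_i|=1$. A term of \eqref{lr} with $|z_i|=1$ is at least $(1-\theta)\min(a_{ii}/d_i)$. A negative term has $|z_i|\le\theta\underline c_i/\bar c_i$, and so is $O(\theta^r)$. Hence \eqref{lr} holds for large $r$.
\end{example}

Even for constant resources, the hypotheses of \cite[Theorem 1.2]{NSW} are stronger than Goh's condition. For ordinary diffusion, Goh's condition suffices under a bound on the heterogeneity that depends neither on the habitat nor on the diffusion rates.

\begin{theorem}\label{goh}
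Let $A$ be constant, with $QA+A^TQ$ positive definite for a positive diagonal $Q$, and let $c\in(0,\infty)^k$. There is $\ep_0=\ep_0(A,c)>0$ with the following property. For every $N$ and $\Om$, all constants $d_i>0$, $\sigma_i\equiv1$, and every $m$ with $\|m-Ac\|_\infty\le\ep_0$, problem \eqref{sys} has a globally attracting positive equilibrium.
\end{theorem}

\begin{proof}
Normalize $Q\le I_k$, and let $w^TQAw\ge\gamma|w|^2$ with $\gamma>0$. Put $D=\operatorname{diag}(d_i/c_i)$ and $f=m-Ac$. Then $c+w$ is an equilibrium if
\begin{equation}\label{fix}
(-D\Delta w+Aw)_i=f_i+\frac{w_i}{c_i}(f-Aw)_i,\qquad\partial_\nu w=0 .
\end{equation}
For $\operatorname{Re}s\ge0$ we have $\operatorname{Re}\langle Q(sD+A)z,z\rangle\ge\gamma|z|^2$, so $|(sD+A)^{-1}|\le1/\gamma$. Thus $h(t)=e^{-tD^{-1}A}D^{-1}$ decays exponentially, its Laplace transform is $(sD+A)^{-1}$, and
\[
(-D\Delta+A)^{-1}=\int_0^\infty h(t)e^{t\Delta}\,dt .
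\]

We bound $h$ by a Hankel operator argument from control theory \cite{GCP}. The operator on $L^2(0,\infty)$ with kernel $h_{ij}(s+t)$ has rank at most $k$. By Plancherel's theorem its norm is at most $1/\gamma$. Its singular value decomposition gives
\[
h_{ij}(s+t)=\sum_{l\le k}\lambda_l\phi_l(s)\psi_l(t),\qquad0\le\lambda_l\le1/\gamma,
\]
with continuous unit vectors $\phi_l,\psi_l$. Setting $s=t$ yields $\int_0^\infty|h_{ij}|\le2k/\gamma$.

Since $e^{t\Delta}$ is a contraction on $C(\oO)$, the inverse above has norm at most $2k^2/\gamma$ in the componentwise maximum norm. This bound is independent of $\Om$ and $D$. For small $\ep_0(A,c)$, the contraction principle gives a solution of \eqref{fix} with $|w_i|\le4k^2\ep_0/\gamma$. Take $u^*=c+w$ and $\kappa_i=Q_{ii}d_i/c_i$. The form in Lemma \ref{lyap} has matrix $\operatorname{diag}(u_i^*/c_i)QA$, and it is positive definite when $\ep_0$ is small.
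\end{proof}

\end{document}
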